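\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Growth Laws for the Lempel-Ziv Complexity of Periodic, Modulated and Chirp Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The response of the Lempel-Ziv complexity (LZ) to harmonics, frequency and amplitude modulation has been disputed on the basis of simulations. We prove the following laws for $N$ thresholded samples of a typical signal.
\begin{itemize}
\item A periodic signal with $r$ threshold crossings per period has LZ asymptotic to $\kappa_r\ln N$, where $\kappa_r$ differs from $2r/(\pi\sqrt3)$ by at most $6$.
\item Uniformly over frequency bands, LZ is asymptotic to $\kappa_r$ times the logarithm of the number of recorded cycles.
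\item Amplitude modulation either leaves the binary sequence unchanged or changes the order of growth: from $\ln N$ to $N^{1/2}$ for a tone, and from $N^{2/3}$ to $N^{3/4}$ for a chirp.
\end{itemize}
The power laws are cases of a theorem on signals with any number of polynomial phases. We also show that a chirp sweeping a width $B$ has LZ of order $B^{1/3}N^{2/3}$, wherever the sweep is centred.
\end{abstract}

\IEEEPARstart{A}{boy} et al.\ \cite{aboy} used synthetic signals to interpret the complexity measure of Lempel and Ziv \cite{lz}. They reported that it rises with frequency and does not respond to harmonics or to amplitude modulation. Balasubramanian, Prabhu and Nagaraj \cite{bpn} disputed all three findings with other test signals. They left open the exact dependence on the threshold, the sampling period and the record length. We determine this dependence asymptotically.

Analytic results are known for special sequences. These include exactly periodic and random sequences \cite{hu}, characteristic Sturmian and standard episturmian words \cite{bs,gms}, and fixed points of morphisms \cite{ci}. They do not cover a waveform sampled at a typical frequency and phase. More generally, a sequence with $O(L^D)$ distinct words of length $L$ has LZ of order at most $\ln N$ if $D=1$, and at most $N^{1-1/D}$ if $D>1$ \cite{rrrs,sm,wu}. Polynomial word counts are known for sequences built from polynomials \cite{bkm,ak}. Such counts bound LZ only from above, since they do not say how early the words appear. Our contributions are the limit laws, the constant $2/(\pi\sqrt3)$ and the matching lower bounds.

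Let $s_1s_2\ldots$ be a binary sequence. Call an interval $(n,m]$ \emph{new} if the word $s_{n+1}\ldots s_m$ has no occurrence that starts earlier. The parsing of \cite{lz} cuts $(0,N]$ from left to right into shortest new intervals and a possible remainder. The number of pieces is $c(N)$, and the normalized LZ is $c(N)\log_2N/N$. An interval containing a new interval is new, so every new interval contains the end of a complete piece. Hence $c(N)$ equals, or exceeds by one, the largest number of disjoint new intervals in $(0,N]$.

We write $\T=\R/\Z$, $\|y\|$ for the distance from $y$ to $\Z$, and $\{y\}$ for the fractional part.

\section{LZ Versus Number of Harmonics}

It was noticed in \cite{bpn} that the multi-harmonic test signal of \cite{aboy} thresholds to the same sequence as a pure tone. A modified signal gave an increasing curve. We show that the governing quantity is the number of threshold crossings.

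Let $F$ be a real trigonometric polynomial of period $1$, with at most $K$ harmonics and no constant term. Put $s_n=1$ if $F(x+nf)>T$, and $s_n=0$ otherwise. Here $x$ is the initial phase, and $f\in(0,1)$ is the fundamental frequency times the sampling period. Under the \emph{fixed rule}, $T$ is a given nonzero number. Under the \emph{median rule}, $T$ is the median of $F$ over a period. Let $\beta_1<\dots<\beta_r$ be the points of $[0,1)$ where $F$ crosses $T$. Then $r$ is even and $r\le2K$. We set $\kappa_0=0$ and assume $r\ge2$ in the proofs.

\begin{theorem}\label{t1}
For each rule there are constants $\kappa_2,\kappa_4,\ldots>0$ such that, for almost every $(F,x,f)$,
\[
\lim_{N\to\infty}\frac{c(N)}{\ln N}=\kappa_r,\qquad
\Bigl|\kappa_r-\frac{2r}{\pi\sqrt3}\Bigr|\le6 .
\]
\end{theorem}

For example, let the $2K$ coefficients be independent centred Gaussians of equal variance, let $\sigma^2$ be the variance of $F$ at a point, and fix $T\ne0$. Rice's formula \cite{rice} gives $\E r=2\sqrt{(K+1)(2K+1)/6}\,e^{-T^2/2\sigma^2}$. Therefore
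\begin{equation}\label{rice}
\E\lim_{N\to\infty}\frac{c(N)}{\ln N}=\frac{4K}{3\pi}\,e^{-T^2/2\sigma^2}+O(1),
\end{equation}
with an absolute constant in the error term.

The proof of Theorem~\ref{t1} has four steps. It uses the lattice picture of a circle rotation, as in \cite{ms}, and Hopf's argument from ergodic theory.

\medskip\noindent\emph{Step 1: the crossing points.}
Let $\mathcal B=\T^r$ under the fixed rule. Under the median rule let $\mathcal B=\{\beta\in\T^r:\sum(-1)^i\beta_i=1/2\}$. In both cases the crossing vector lies in $\mathcal B$. Under the uniform measure on $\mathcal B$, any $r-1$ coordinates are independent and uniform.

\begin{lemma}\label{l1}
For almost every $F$ the roots of $F=T$ are simple. The crossing vector avoids any given null subset of $\mathcal B$ for almost every $F$.
\end{lemma}
\begin{IEEEproof}
Consider trigonometric polynomials $Y$ of degree at most $K$, with constant term. Almost all have only simple zeros. Where there are $r$ such zeros, the map $Y\mapsto\beta$ has differential $\dot Y\mapsto(-\dot Y(\beta_i)/Y'(\beta_i))_i$. This is onto by interpolation, so preimages of null sets are null. The exceptional $Y$ form a cone, whose section at constant term $-T\neq0$ is therefore null. This settles the fixed rule.

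The preimage of the median set $\mathcal B$ is a hypersurface, smoothly parametrized by $F$, on which the map is a submersion into $\mathcal B$. It remains to show that the median is almost never a critical value. In the hyperplane $F'(0)=0$, add $u\cos2\pi y$ to $F(y)$. The measure of $\{F>F(0)\}$ is monotone in $u$, and equals $1/2$ for at most one $u$. So the $F$ in this hyperplane with median $F(0)$ form a null subset of it. The union of their rotations is null in the whole space.
\end{IEEEproof}

We may thus assume that $f$ is irrational and that no sample falls on a crossing. We may also assume that $\beta_i-\beta_j$ is irrational for distinct $i,j$ of equal parity. Then the indicator $\chi$ of $\{F>T\}$ has no period smaller than $1$.

\medskip\noindent\emph{Step 2: a lattice description.}
A \emph{configuration} $Z$ consists of a lattice $\Lambda_0\subset\R^2$ and $r$ translates $\Lambda_1,\dots,\Lambda_r$ of it. We call the two coordinates time and height. For $t>0$ put
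\begin{align*}
a(t)&=\inf\{\delta\ge0:(q,\delta)\in\Lambda_0,\ 0<q\le t\},\\
b(t)&=\inf\{\delta\ge0:(q,-\delta)\in\Lambda_0,\ 0<q\le t\}.
\end{align*}
Call $(t,t']$ \emph{cut} if $\Lambda_1\cup\dots\cup\Lambda_r$ meets both $(t,t']\times(0,a(t))$ and $(t,t']\times(-b(t),0)$. The points in these rectangles are its \emph{marks}. Let $\nu(Z;I)$ be the largest number of disjoint cut intervals in $I$. For adjacent intervals $I,I'$,
\begin{equation}\label{add}
0\le\nu(Z;I\cup I')-\nu(Z;I)-\nu(Z;I')\le1 .
\end{equation}
Moreover,
\begin{equation}\label{dyad}
\nu(Z;(t,2t])\le r .
\end{equation}
To see this, suppose $a(t)\le b(t)$. Every cut subinterval has a mark in $(t,2t]\times(0,a(t))$. Two points of one $\Lambda_i$ in this rectangle, at different times, would differ by some $(q,\delta)\in\Lambda_0$ with $0<q<t$ and $|\delta|<a(t)\le b(t)$. That is impossible.

The configuration of the signal is
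\[
\Lambda_0=\{(q,qf-p):q,p\in\Z\},\quad\Lambda_i=\Lambda_0+(0,y_i),
\]
where $y_i=x-\beta_i$. Note that $y\in\mathcal B$. All times are integers, so the endpoints of cut intervals may be rounded down to integers.

Let $\eta$ be the least distance on $\T$ between two crossings. If $\|v\|\ge\eta$, then $\chi$ and $\chi(\cdot+v)$ differ on an arc of length $\rho>0$, with $\rho$ independent of $v$. Indeed, the set where they differ has boundedly many components, and its measure is positive and continuous in $v$. Choose $L_0$ so that any $L_0$ consecutive sample phases meet every arc of length $\rho$. Let $\epsilon$ be the least nonzero value of $\|jf+\beta_i-\beta_{i'}\|$ over $|j|\le L_0$ and all $i,i'$. Let $n_0$ be the first positive integer with $a(n_0)+b(n_0)\le\epsilon$.

\begin{lemma}\label{l2}
For $n\ge1$, a new interval $(n,m]$ is cut. For $n\ge n_0$, a cut interval $(n,m]$ is new.
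\end{lemma}
\begin{IEEEproof}
Take $q\le n$ with $(q,a(n))\in\Lambda_0$. If $(n,m]$ is new, then $s_j\ne s_{j-q}$ for some $j\in(n,m]$. So a crossing lies between $x+jf-a(n)$ and $x+jf$. This is a mark of positive height. The same argument with $b(n)$ gives a mark of negative height.

Conversely, let $(n,m]$ be cut, with $n\ge n_0$. The heights of two opposite marks differ by a number in $(0,\epsilon)$, so their times differ by more than $L_0$. Suppose the word also occurs $q\le n$ places earlier. It is longer than $L_0$, so $\delta=qf-p$ satisfies $|\delta|<\eta$ for some integer $p$. If $\delta>0$, then $\delta\ge a(n)$. At the time $j$ of the positive mark, exactly one crossing then lies between $x+jf-\delta$ and $x+jf$. Hence $s_j\ne s_{j-q}$, a contradiction. The case $\delta<0$ is symmetric.
\end{IEEEproof}

It follows that $c(N)-\nu(Z;(1,N])$ is bounded for each such signal.

\medskip\noindent\emph{Step 3: existence of the limit.}
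Put $r'=r$ under the fixed rule and $r'=r-1$ under the median rule. Let $G=SL_2(\R)\ltimes(\R^2)^{r'}$. Let $\mathcal X$ be its quotient by $\Gamma(2)\ltimes(\Z^2)^{r'}$, where $\Gamma(2)\subset SL_2(\Z)$ consists of the matrices congruent to the identity modulo $2$. We give $\mathcal X$ its invariant probability measure. The class of $(g,\xi_1,\dots,\xi_{r'})$ defines the configuration $\Lambda_0=g\Z^2$, $\Lambda_i=\Lambda_0+\xi_i$. Under the median rule we complete it by
\[
\xi_r=\xi_1-\xi_2+\dots+\xi_{r-1}+g\,(0,\tfrac12)^{\mathsf T}.
\]
The flow $d_u=\mathrm{diag}(e^{-u},e^u)$ satisfies $\nu(d_uZ;I)=\nu(Z;e^uI)$.

Conjugation by $d_u$ expands the abelian group $U$ of lower unipotent matrices and vertical translations. It contracts the group $V$ of upper unipotent matrices and horizontal translations. These two groups generate $G$, so each $d_\tau$ with $\tau>0$ is ergodic by Mautner's lemma \cite{bm}.

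The configurations of signals lie on the $U$-orbit of the identity class, with coordinates $(f,y_1,\dots,y_{r'})$. Let $P=\{d_u\}V$, and let $P_0$ be a compact symmetric neighbourhood of the identity in $P$. Multiplication maps $P\times U$ diffeomorphically onto an open subset of $G$.

\begin{lemma}\label{l3}
There is $\kappa>0$ such that, as $R\to\infty$,
\[
\Omega_R(Z):=\sup_{h\in P_0}\Bigl|\frac{\nu(hZ;(1,R])}{\ln R}-\kappa\Bigr|\to0
\]
almost everywhere on $\mathcal X$ and in $L^1$.
\end{lemma}
\begin{IEEEproof}
Fix $\tau>0$ and put $\Psi(Z)=\nu(Z;(1,e^\tau])$. It is bounded by (\ref{add}) and (\ref{dyad}). For almost every $Z$, both $a(1)$ and $b(1)$ are finite. Then $\Psi$ depends only on the ordering of the times and heights of finitely many points, and of the times $1$ and $e^\tau$. For almost every $Z$ there are no ties. So $\Psi$ is locally constant almost everywhere.

The diagonal factor of $h\in P_0$ changes $\nu$ by a bounded amount, so let $h$ range over a compact subset of $V$. By (\ref{add}),
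\[
0\le\nu(hZ;(1,e^{J\tau}])-\sum_{j<J}\Psi(d_{j\tau}hZ)\le J .
\]
Also $d_{j\tau}hd_{-j\tau}$ tends to the identity, uniformly in $h$. Thus, for large $j$, the $j$th term lies between the infimum and the supremum of $\Psi$ on $\mathcal O d_{j\tau}Z$, where $\mathcal O$ is any given neighbourhood of the identity. Apply Birkhoff's theorem to these two envelopes and shrink $\mathcal O$. Their integrals tend to $\int\Psi$.

Hence, almost everywhere and uniformly in $h$, all limit points of $\nu/\ln R$ lie in $[\tau^{-1}\!\int\Psi,\ \tau^{-1}(1+\int\Psi)]$. Letting $\tau\to\infty$ through the integers gives a single constant $\kappa$. Convergence in $L^1$ follows from boundedness.

Finally, for almost every $Z$ the points of $\Lambda_1$ with time greater than $1$ have dense heights. So $\int\Psi>0$ for large $\tau$, and $\kappa>0$.
\end{IEEEproof}

By Fubini's theorem, almost every signal configuration $Z$ has some $h\in P_0$ with $\Omega_R(hZ)\to0$. Since $h^{-1}\in P_0$, this gives $\nu(Z;(1,N])/\ln N\to\kappa$. Lemmas~\ref{l1} and~\ref{l2} now prove the limit in Theorem~\ref{t1}, with $\kappa_r=\kappa$.

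\medskip\noindent\emph{Step 4: the value of the limit.}
We average over uniform $f\in(0,1)$ and uniform $y\in\mathcal B$. Let $p/q<f<p'/q'$ be Farey neighbours. For $\max(q,q')\le t<q+q'$ we have $a(t)=a:=qf-p$ and $b(t)=b:=p'-q'f$. Call $(\max(q,q'),q+q']$ a \emph{stage}. It has $W=\min(q,q')$ samples.

Its marks are the points of $\Lambda_1,\dots,\Lambda_r$ with time in the stage and height in $(-b,a)$. A mark is \emph{small} if it lies on the shorter side of height zero, and \emph{large} otherwise. Put $w=\min(a,b)/(a+b)$.

We use standard facts on continued fractions \cite{ew}. Let $q_k$ be the convergent denominators of $f$, and $A_k$ its partial quotients. For $k\ge1$ the \emph{block} $(q_k,q_{k+1}]$ is a union of $A_{k+1}$ stages. Throughout the block, $\min(a,b)=\epsilon_k:=\|q_kf\|<1/q_{k+1}$. The other of $a,b$ takes the values $\epsilon_{k+1}+i\epsilon_k$ for $1\le i\le A_{k+1}$. So the sum of $w$ over the block is at most $\frac12+\ln A_{k+1}$. Since $\|jf\|\ge\epsilon_k$ for $0<j<q_{k+1}$, the block has at most $r$ small marks.

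Let $k_N$ be the number of complete blocks in $(0,N]$. Below, $\sum$ runs over their stages. We have $k_N=O(\ln N)$ uniformly. By L\'evy's theorem, $k_N\sim\ell\ln N$ almost surely, where $\ell=12\ln2/\pi^2<0.843$. Since $A_1\cdots A_k\le q_k$,
\begin{equation}\label{sumw}
2\sum w\le k_N+2\ln N .
\end{equation}

List the marks of a stage in time order, breaking ties by the index $i$. This gives a word in the letters ``small'' and ``large''. Let $X$ be the largest number of disjoint subwords containing both letters. Let $\tilde X$ be the same number after a large letter is attached at each end. For almost every configuration,
\begin{equation}\label{sand}
\sum X-O(1)\le\nu(Z;(1,N])\le\sum\tilde X+k_N+O(1).
\end{equation}

To prove this, note that ties disappear once $a+b$ is smaller than all the $\|y_i-y_j\|$, $i\neq j$. The subwords counted by $X$ then give disjoint cut intervals, which proves the left inequality. For the right one, take disjoint cut intervals and discard those that straddle two blocks. At most $r$ of the rest lie in the final incomplete block. Assign each other interval to a stage containing one of its small marks. It either lies in that stage, and has both letters there, or extends past an end, where an attached letter is available. So a stage receives at most $\tilde X$ intervals.

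Now consider a word of $M$ independent letters, each small with probability $w$. Then $\E X$ is superadditive in $M$. Also $\E\tilde X$ is subadditive, because a small letter next to a dividing point can be paired with the letter attached there. An attached letter helps only if its neighbour is small, so $0\le\E\tilde X-\E X\le2w$. The mean waiting time to see both letters is $1+\frac{w}{1-w}+\frac{1-w}{w}=1/\psi(w)$, where
\[
\psi(w)=\frac{w(1-w)}{1-w+w^2}\le\min(w,1-w).
\]
The renewal theorem and Fekete's lemma give $\E X\le M\psi(w)\le\E\tilde X$. Both means are therefore within $2w$ of $M\psi(w)$.

Return to a stage, with $f$ fixed. The vectors $(q,a)$ and $(q',-b)$ form a basis of $\Lambda_0$. A lattice vector with time in $(0,W)$ has coefficients of opposite signs in this basis, so its height is at least $a+b$ in absolute value. The $W$ arcs $(-b,a)-mf$, for $m$ in the stage, are thus disjoint on $\T$. Each $y_i$ therefore gives at most one mark, and does so with probability $W(a+b)$. The mark is small with probability $w$, independently of its time.

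Delete one of the $r$ indices at random. The remaining $y_i$ are independent, so their word consists of independent letters. Its length is binomial with mean $(r-1)W(a+b)$. Deletion cannot increase $X$. It lowers $\tilde X$ by at most one, and only if the deleted mark is small or adjacent to a small mark. There are $rW\epsilon_k$ small marks on average, so this has probability at most $3W\epsilon_k$. These probabilities sum to at most $3$ over a block. With $H_N=\sum W(a+b)\psi(w)$, and still for fixed $f$,
\begin{align}
\E\sum X&\ge(r-1)H_N-2\sum w,\label{lo}\\
\E\sum\tilde X&\le(r-1)H_N+2\sum w+3k_N.\label{up}
\end{align}

It remains to average $H_N$ over $f$. The terms $W(a+b)\psi(w)$ sum to at most $1$ over any block, and likewise over the stages before $q_1$. So, with error $O(1)$, we may sum over all stages with $\max(q,q')\le N$. Each coprime pair $(q,q')$ belongs to exactly one Farey interval. Since $\psi$ is symmetric, we may parametrize that interval by $w=a/(a+b)$. From $q'a+qb=1$ we get
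\[
a+b=\frac1{q'w+q(1-w)},\qquad df=(a+b)^2\,dw .
\]
Hence
\[
\E H_N=2\sum_{\substack{q<q'\le N\\ \gcd(q,q')=1}}\frac{\Phi(q/q')}{q'^{\,2}}+O(1),
\]
where
\[
\Phi(v)=v\int_0^1\frac{\psi(w)\,dw}{(v+w-vw)^3}.
\]
The identity $\int_0^1w(v+w-vw)^{-3}dw=1/(2v)$ shows that the continuous function $\Phi$ is at most $1/2$ on $(0,1]$. With $v$ and $w$ exchanged, it also gives
\[
\int_0^1\Phi=\frac12\int_0^1\frac{1-w}{1-w+w^2}\,dw=\frac{\pi}{6\sqrt3}.
\]
The Farey fractions of order $Q$ number $\sim3Q^2/\pi^2$ and are equidistributed. Partial summation yields
\[
\E H_N\sim\frac{12}{\pi^2}\cdot\frac{\pi}{6\sqrt3}\,\ln N=\gamma\ln N,\qquad\gamma=\frac2{\pi\sqrt3}.
\]

Both sums in (\ref{sand}) are at most $rk_N$, so Fatou's lemma applies in both directions. Combining (\ref{sumw})--(\ref{up}),
\[
\gamma(r-1)-2-\ell\le\kappa_r\le\gamma(r-1)+2+5\ell .
\]
Since $0.36<\gamma<0.37$, Theorem~\ref{t1} follows.\hfill$\blacksquare$

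\section{LZ Versus Frequency}

According to \cite{aboy}, LZ increases with frequency. According to \cite{bpn}, it does so only at low frequencies. The limit in Theorem~\ref{t1} does not depend on $f$ at all. The dependence appears when the frequency is allowed to vary with the record length.

\begin{theorem}\label{t2}
Draw the coefficients of $F$ from any fixed probability density. Independently, let $x$ be uniform on $\T$ and $f$ uniform on $[f_0,2f_0]$. Under either rule, uniformly in $0<f_0\le1/4$,
\[
\E\,\Bigl|\frac{c(N)}{\ln(Nf_0)}-\kappa_r\Bigr|\to0\qquad\text{as }Nf_0\to\infty .
\]
\end{theorem}
\begin{IEEEproof}
The first $1/f_0$ samples span at most two cycles, so they contain at most $2r$ changes of symbol. Every new interval $(n,m]$ with $n\ge1$ contains a $j$ with $s_j\ne s_{j-1}$. With Lemma~\ref{l2}, (\ref{add}) and (\ref{dyad}), this shows that $c(N)/\ln(Nf_0)$ is bounded in terms of $K$ for $Nf_0\ge2$. So it suffices to prove convergence in probability, for each $r$. If $f_0$ stays away from zero, the density of $f$ is bounded and Theorem~\ref{t1} applies. By passing to subsequences we may assume $f_0\to0$.

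We first show that $f_0n_0$ is bounded in probability. Fix $F$. For $f<\rho$ we can take $L_0=\lceil1/f\rceil$. Then $\epsilon/f\ge\min_\zeta\|\zeta/f\|$, where $\zeta$ runs over the nonzero numbers $\beta_i-\beta_{i'}-p$ with $|p|\le3$. Each $\zeta/f$ becomes uniform modulo $1$ as $f_0\to0$, so $f/\epsilon$ is bounded in probability. Next take $q=\lfloor p/f\rfloor$ and $q=\lceil p/f\rceil$ for $1\le p\le M$. At $t=(M+1)/f$ this gives
\[
\frac{a(t)+b(t)}f\le\min_{1\le p\le M}\{p/f\}+\min_{1\le p\le M}\{-p/f\}.
\]
The density of $\{1/f\}$ is bounded uniformly in $f_0$. So the right side tends to zero in probability as $M\to\infty$, uniformly in $f_0$. This proves the claim. By Lemma~\ref{l2}, (\ref{add}) and (\ref{dyad}), the difference $c(N)-\nu(Z;(1/f_0,N])$ is then bounded in probability.

Put $e^u=1/f_0$ and $R=Nf_0$, so that $\nu(Z;(1/f_0,N])=\nu(d_uZ;(1,R])$. By Lemma~\ref{l1}, $y$ has a fixed density on $\mathcal B$, so it is enough to treat uniform $y$. The lattice of $d_uZ$ is $\{(f_0q,(qf-p)/f_0)\}$. It has no nonzero vector shorter than $1/4$, because $0<|q|<1/(4f_0)$ implies $\|qf\|\ge f_0$. By Mahler's criterion, $d_uZ$ stays in a fixed compact subset of $\mathcal X$.

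The point $d_uZ$ is uniformly distributed on a cube of side $1/f_0$ in a $U$-orbit. Divide this cube into congruent cubes with side between $1$ and $2$. Choose $h\in P_0$ independently, from normalized Haar measure. Conditionally on any one small cube, $hd_uZ$ has a density on $\mathcal X$ bounded by a constant $C$ that does not depend on the cube or on $f_0$. Therefore
\[
\E\,\Bigl|\frac{\nu(d_uZ;(1,R])}{\ln R}-\kappa_r\Bigr|\le\E\,\Omega_R(hd_uZ)\le C\!\int\Omega_R ,
\]
which tends to zero by Lemma~\ref{l3}.
\end{IEEEproof}

The case $K=1$ is the pure tone. To first order its LZ increases with frequency, as stated in \cite{aboy}, but only logarithmically. Both \cite{aboy} and \cite{bpn} used chirps rather than tones for this test. Chirps obey a different law, which is given in Theorem~\ref{t4}.

\section{LZ Versus Modulation}

Amplitude modulation had no effect in \cite{aboy} and raised LZ in \cite{bpn}. We decide when each outcome occurs, and how large the effect is, by treating a wider class of signals.

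Let $F$ now be a real trigonometric polynomial on $\T^d$. Let $\theta=(\theta_1,\dots,\theta_d)$, where $\theta_i$ is a real polynomial of degree $k_i\ge1$. Put $s_n=\chi(\theta(n))$, where $\chi$ is the indicator of $\{F>T\}$. Define
\[
D=\sum_{i=1}^d\frac{k_i(k_i+1)}2 .
\]
In this section, constants depend only on $F$, $T$ and the degrees.

\begin{theorem}\label{t3}
Suppose that $D\ge2$ and that the gradients of $F$ at the points of $\{F=T\}$ span $\R^d$. For all coefficients of $\theta$ and all $N$,
\[
c(N)\le CN^{1-1/D}.
\]
If the coefficients are independent and uniform on $[0,1)$, then for all $N$ and $\varepsilon>0$,
\[
\Pr\bigl(c(N)<\varepsilon N^{1-1/D}\bigr)\le C\sqrt\varepsilon .
\]
Consequently $\ln c(N)/\ln N\to1-1/D$ almost surely.
\end{theorem}
\begin{IEEEproof}
Write $\theta(n+j)=\sum_lz_l(n)j^l$, with $z_l(n)\in\T^d$. The coordinate $z_{i,l}(n)$ varies with $n$ only for $l<k_i$. There are $S=\sum k_i\le D$ such coordinates. Let $p(L)$ be the number of distinct words of length $L$ in $s_1\ldots s_N$. For every integer $R\ge0$,
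\begin{equation}\label{words}
\frac{p(L)}L\le c(N)\le3+\frac N{2^R}+\sum_{i<R}\Bigl(\frac{p(2^{i+2})}{2^i}+6\Bigr).
\end{equation}
The left inequality holds because the first occurrence of each word contains the end of a piece. The right one is the bound of \cite{rrrs}, in the dyadic form of \cite[Lemma~3]{sm}.

\emph{Upper bound.} Divide the range of each varying $z_{i,l}$ into $L^l$ equal arcs. This gives $L^{D-S}$ boxes. Rescale a box to $[0,1]^S$, with coordinates $u$. The $j$th symbol of the word is $0$ exactly on a set
\[
\Bigl\{u:F\Bigl(\phi+\sum_lu_lt^l\Bigr)\le T\Bigr\},
\]
where $t=j/L$ and $\phi\in[0,1]^d$. These sets are fibres of one compact set defined by restricted analytic functions. By \cite[Theorem~2.2]{basu}, any $L$ fibres of such a set divide $\R^S$ into $O(L^S)$ cells. So $p(L)=O(L^D)$. Now apply (\ref{words}) with $2^R$ of order $N^{1/D}$.

\emph{Lower bound: the constants.} Choose $v_1,\dots,v_d$ in $\{F=T\}$ with independent gradients. For a polynomial map $\Delta:[0,1]\to\R^d$ of degree at most $k=\max k_i$, let $|\Delta|_\infty$ be its supremum norm. All norms on this space are equivalent, so the derivative of $\Delta$ is $O(|\Delta|_\infty)$. Hence there are $\rho>0$ and a partition of $(0,1]$ into finitely many intervals with the following property. For each $\Delta$ there are an index $i$ and an interval $I$ of the partition such that
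\begin{equation}\label{push}
|\nabla F(v_i)\cdot\Delta(t)|\ge2\rho|\Delta|_\infty\quad\text{for all }t\in I .
\end{equation}
Choose $\eta>0$ so that $|\nabla F-\nabla F(v_i)|\le\rho$ within distance $2\eta$ of each $v_i$.

The frequencies $h$ with $\hat\chi(h)\ne0$ span $\R^d$. Otherwise $\chi$ would be invariant almost everywhere along some direction, and that direction is transversal to the level set at some $v_i$. Choose a set $\mathcal H$ of $d$ independent such frequencies, and put $2\delta=\min_{h\in\mathcal H}|\hat\chi(h)|$.

Let $\lambda$ be large and put $L=\lceil\lambda^2N^{1/D}\rceil$. We show that $c(N)\ge N/(CL)$ with probability $1-O(1/\lambda)$. Taking $\lambda$ of order $\varepsilon^{-1/2}$ then gives the stated bound. We may assume $L\le N/2$, since $c(N)\ge1$.

\emph{Good positions.} Call $n\in[0,N-L]$ \emph{good} if both of the following hold.
\begin{itemize}
\item[(a)] For each $i$, each $I$ and each sign, there is a $j$ with $j/L\in I$ such that $\theta(n+j)$ is within $\eta$ of $v_i$ and $0<\pm(F(\theta(n+j))-T)<\lambda/L$.
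\item[(b)] For each $h\in\mathcal H$,
\[
\Bigl|\frac1L\sum_{j=1}^Ls_{n+j}\,e^{-2\pi\mathrm i\,h\cdot\theta(n+j)}\Bigr|\ge\delta .
\]
\end{itemize}
The points $\theta(m)$ are uniform on $\T^d$ and pairwise independent, because the constant and linear coefficients are uniform. Each target set in (a) has measure at least a constant times $\lambda/L$. The average in (b) has mean $\hat\chi(h)$ and variance at most $1/L$. By Chebyshev's inequality, $n$ is good with probability $1-O(1/\lambda)$.

\emph{One word allows boundedly many classes.} Fix a word of length $L$ and $h\in\mathcal H$. Each good position carrying this word gives a vector $(e^{2\pi\mathrm i\,h\cdot\theta(n+j)})_{j\le L}$. It has norm $1$ for the averaged inner product. Suppose $M$ of these vectors have pairwise inner products of modulus below $\delta^2/2$. Then (b) and the Cauchy--Schwarz inequality give $M^2\delta^2\le M+M^2\delta^2/2$, so $M\le2/\delta^2$. Take a maximal such family. Every other vector has inner product of modulus at least $\delta^2/2$ with one of its members.

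We now use Weyl's inequality in the following form \cite[Proposition~4.3]{gt}. If the average of $\exp(2\pi\mathrm i\sum_{l\le k}\alpha_lj^l)$ over $1\le j\le L$ has modulus at least $\delta^2/2$, then there is an integer $1\le Q\le C$ with $\|Q\alpha_l\|\le CL^{-l}$ for $1\le l\le k$. Here $C$ depends only on $k$ and $\delta$.

So, for the fixed word, $h\cdot z_l(n)$ lies in boundedly many arcs of length $O(L^{-l})$. For $l=0$ this is trivial. Since $\mathcal H$ forms a nonsingular integer matrix, $z_l(n)$ lies in boundedly many balls of radius $O(L^{-l})$. After subdividing, the good positions carrying the word fall into boundedly many classes, such that any $n,n'$ in one class satisfy
\[
\theta(n'+j)=\theta(n+j)+\Delta(j/L)\pmod1,\qquad|\Delta|_\infty\le\eta .
\]
Here the $l$th coefficient of $\Delta$ is $L^l$ times the shortest lift of $z_l(n')-z_l(n)$.

\emph{Positions in one class are close.} Suppose $|\Delta|_\infty\ge\lambda/(\rho L)$, and take $i$ and $I$ from (\ref{push}). The sign of $\nabla F(v_i)\cdot\Delta$ is constant on $I$. Use (a) with the opposite sign. For the resulting $j$, adding $\Delta(j/L)$ moves $F$ towards $T$ by at least $\rho|\Delta|_\infty\ge\lambda/L$, and hence across $T$. So $s_{n+j}\ne s_{n'+j}$, a contradiction. Therefore $|\Delta|_\infty<\lambda/(\rho L)$, which implies
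\begin{equation}\label{close}
\|z_{i,l}(n')-z_{i,l}(n)\|\le C\lambda L^{-l-1}\quad(l<k_i).
\end{equation}
Call distinct positions \emph{close} if they satisfy (\ref{close}).

\emph{Counting.} For fixed $n$, the $z_{i,l}(n)$ with $l\le k_i$ are independent and uniform. For $q=n'-n\ne0$,
\[
z_{i,l}(n')-z_{i,l}(n)=\sum_{l'>l}\binom{l'}lq^{l'-l}z_{i,l'}(n).
\]
This is a triangular integer system with nonzero diagonal entries $(l+1)q$. So the $S$ differences are jointly uniform, and a given pair is close with probability $O(\lambda^SL^{-D})$. A given position has a close partner with probability $O(N\lambda^SL^{-D})=O(1/\lambda)$.

By Markov's inequality, with probability $1-O(1/\lambda)$ at least $N/4$ positions are good and have no close partner. Each class contains at most one of them, so each word is carried by boundedly many. Thus $p(L)\ge N/C$, and (\ref{words}) gives $c(N)\ge N/(CL)$.

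For the last assertion take $N=2^m$ and $\varepsilon=m^{-3}$. Then use the Borel--Cantelli lemma and the monotonicity of $c(N)$.
\end{IEEEproof}

In particular, a sum of $d\ge2$ tones with independent random frequencies and phases has LZ of order $N^{1-1/d}$, for any threshold strictly inside its range. To check the hypothesis, take a point of the level set with all phases equal, and change their signs one at a time. By contrast, $d$ harmonics of one fundamental give only $O(d\ln N)$.

\begin{corollary}\label{am}
Consider $(1+\mu\cos2\pi\theta_1(n))\cos2\pi\theta_2(n)$ with $\mu>0$ and a threshold $|T|<1$. Let $\theta_1$ be linear, and let $\theta_2$ be linear (a tone) or quadratic (a chirp). Take all coefficients independent and uniform.

If $T=0$ and $\mu\le1$, the modulation almost surely leaves the binary sequence unchanged. In every other case, $c(N)$ has order $N^{1/2}$ for the tone and $N^{3/4}$ for the chirp, in the sense of Theorem~\ref{t3}. Without modulation it is $O(\ln N)$ for the tone and has order $N^{2/3}$ for the chirp.
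\end{corollary}
\begin{IEEEproof}
If $T=0$ and $\mu\le1$, the envelope is almost surely positive at every sample. If $T=0$ and $\mu>1$, the level set contains circles in both coordinate directions, each with points of nonzero gradient. If $T\ne0$, fix $\theta_1$ where the envelope exceeds $1$ and has nonzero derivative. The two solutions $\pm\theta_2$ then have gradients of the form $(A,\pm A')$ with $AA'\ne0$. So Theorem~\ref{t3} applies, with $D=2$ or $D=4$. The unmodulated chirp has $D=3$. The bound for the unmodulated tone follows from (\ref{add}), (\ref{dyad}) and the first part of Lemma~\ref{l2}.
\end{IEEEproof}

The chirps above sweep through the sampling frequency many times. A chirp in a test window sweeps only a limited band, and the same proof covers this case.

\begin{theorem}\label{t4}
Threshold $\cos2\pi(x+fn+Bn^2/(2N))$ at $|T|<1$, where $N^{-1/2}\le B\le1/2$. For all $x$ and $f$,
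\[
c(N)\le CB^{1/3}N^{2/3}.
\]
If $x$ is uniform and $f$ is independent and uniform on any band of width $W\le1$, then
\[
\Pr\bigl(c(N)<\varepsilon B^{1/3}N^{2/3}\bigr)\le C\sqrt\varepsilon/W .
\]
\end{theorem}
\begin{IEEEproof}
Put $L_*=(N/B)^{1/3}$. The coordinate $z_1(n)=f+Bn/N$ stays in an arc of length $B$. It meets at most $BL+2$ boxes, so $p(L)=O(BL^3+L^2)$. Then (\ref{words}) gives $c(N)=O(N/L_*+BL_*^2+L_*)$. The first two terms equal $B^{1/3}N^{2/3}$. The third is no larger, since $B\ge N^{-1/2}$.

For the lower bound it suffices to treat $W=1$. Take $L=\lceil\lambda^2L_*\rceil$. The phases are still uniform and pairwise independent, so only the count of close pairs changes. The case $l=1$ of (\ref{close}) reads $|Bq/N|\le C\lambda L^{-2}$, which allows $O(\lambda N/(BL^2))$ nonzero values of $q$. For each of them, the case $l=0$ has probability $O(\lambda/L)$, since $qf$ is uniform. A position therefore has a close partner with probability $O(\lambda^2N/(BL^3))=O(1/\lambda)$. The proof ends as before.
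\end{IEEEproof}

Sliding windows of equal length on a linear chirp all have the same $B$. For typical starting frequencies the order of their LZ is therefore the same. This is consistent with the plateau reported in \cite{bpn} between 5 and 50\,Hz.

\section{Conclusion}

For typical noiseless signals, the three parameters singled out in \cite{bpn} act as follows.
\begin{itemize}
\item \emph{Threshold.} For a periodic signal it acts through the crossing number $r$, with slope $2/(\pi\sqrt3)$ per crossing; see also (\ref{rice}). For a modulation index $\mu\le1$, it decides whether the modulation is seen at all.
\item \emph{Sampling period.} For a periodic signal it enters, to first order, only through the logarithm of the number of recorded cycles.
\item \emph{Record length.} LZ grows like $\ln N$ for a single linear phase, and like $N^{1-1/D}$ for several phases or for phases of higher degree.
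\end{itemize}

We have not found $\kappa_r$ in closed form, and the error bound in Theorem~\ref{t1} is crude for small $r$. Theorems~\ref{t3} and~\ref{t4} give exact orders but not leading constants. Thresholds estimated from the samples, and additive noise, are not treated.

\begin{thebibliography}{99}
\bibitem{aboy} M. Aboy, R. Hornero, D. Ab\'asolo and D. \'Alvarez, ``Interpretation of the Lempel-Ziv complexity measure in the context of biomedical signal analysis,'' \emph{IEEE Trans. Biomed. Eng.}, vol. 53, pp. 2282--2288, 2006.
\bibitem{lz} A. Lempel and J. Ziv, ``On the complexity of finite sequences,'' \emph{IEEE Trans. Inf. Theory}, vol. 22, pp. 75--81, 1976.
\bibitem{bpn} K. Balasubramanian, G. R. Prabhu and N. Nagaraj, ``Comment on `Interpretation of the Lempel-Ziv complexity measure in the context of biomedical signal analysis','' arXiv:1308.0130, 2013.
\bibitem{hu} J. Hu, J. Gao and J. C. Principe, ``Analysis of biomedical signals by the Lempel-Ziv complexity: the effect of finite data size,'' \emph{IEEE Trans. Biomed. Eng.}, vol. 53, pp. 2606--2609, 2006.
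\bibitem{bs} J. Berstel and A. Savelli, ``Crochemore factorization of Sturmian and other infinite words,'' in \emph{Proc. MFCS}, 2006.
\bibitem{gms} M. Mohammad-Noori, N. Ghareghani and P. Sharifani, ``On z-factorization and c-factorization of standard episturmian words,'' arXiv:1011.5971, 2010.
\bibitem{ci} S. Constantinescu and L. Ilie, ``The Lempel--Ziv complexity of fixed points of morphisms,'' \emph{SIAM J. Discrete Math.}, vol. 21, pp. 466--481, 2007.
\bibitem{rrrs} S. Raskhodnikova, D. Ron, R. Rubinfeld and A. Smith, ``Sublinear algorithms for approximating string compressibility,'' \emph{Algorithmica}, vol. 65, pp. 685--709, 2013.
\bibitem{sm} N. Stucky-Mack, ``Counting words of polynomially bounded complexity,'' arXiv:2611.35538, 2026.
\bibitem{wu} Y. Wu, ``Lempel--Ziv parsing with match-length-dependent windows: universality and limits,'' arXiv:2610.06530, 2026.
\bibitem{bkm} A. Ya. Belov, G. V. Kondakov and I. Mitrofanov, ``Inverse problems of symbolic dynamics,'' arXiv:1104.5605, 2011.
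\bibitem{ak} B. Adamczewski and J. Konieczny, ``Bracket words: a generalisation of Sturmian words arising from generalised polynomials,'' arXiv:2203.10814, 2022.
\bibitem{rice} S. O. Rice, ``Mathematical analysis of random noise,'' \emph{Bell Syst. Tech. J.}, vol. 24, pp. 46--156, 1945.
\bibitem{ms} J. Marklof and A. Str\"ombergsson, ``The three gap theorem and the space of lattices,'' \emph{Amer. Math. Monthly}, vol. 124, pp. 741--745, 2017.
\bibitem{bm} M. B. Bekka and M. Mayer, \emph{Ergodic Theory and Topological Dynamics of Group Actions on Homogeneous Spaces}. Cambridge Univ. Press, 2000.
\bibitem{ew} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}. Springer, 2011, ch. 3.
\bibitem{basu} S. Basu, ``Combinatorial complexity in o-minimal geometry,'' \emph{Proc. London Math. Soc.}, vol. 100, pp. 405--428, 2010.
\bibitem{gt} B. Green and T. Tao, ``The quantitative behaviour of polynomial orbits on nilmanifolds,'' \emph{Ann. of Math.}, vol. 175, pp. 465--540, 2012.
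\end{thebibliography}

\end{document}
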